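\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hp}[thm]{Hypotheses}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Failure of the mean field limit]{FAILURE OF THE MEAN FIELD LIMIT FOR HAMILTONIAN PARTICLES WITH AN INTEGRABLE FORCE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that integrability of the force does not imply the mean field limit for Newton's equations, even for a Hamiltonian system with independent initial data. In dimension $d\ge7$, for every compactly supported initial density, we construct an even, compactly supported pair potential $V\in W^{1,1}$ which is smooth away from the origin. The particle dynamics is almost surely global but, along a subsequence, all but a vanishing fraction of the particles escape to infinity instantly.
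\end{abstract}

\section{Introduction}

The subject of this paper is the range of validity of the Vlasov equation as a description of a large Hamiltonian system.

We consider $N$ identical particles in $\R^d$, interacting through an even potential $V$:
\begin{equation}\label{newton}
\ddot X_i=-\frac1N\sum_{j\ne i}\nabla V(X_i-X_j)\,,\qquad 1\le i\le N\,.
\end{equation}
The initial states $(X_i(0),\dot X_i(0))$ are independent, with a common density $f_0$. As $N\to\infty$, the empirical measure $\frac1N\sum_i\delta_{(X_i(t),\dot X_i(t))}$ is expected to approach the solution of
\begin{equation}\label{vlasov}
\partial_tf+v\cdot\nabla_xf-(\nabla V*\rho)\cdot\nabla_vf=0\,,\qquad \rho=\int f\,dv\,,\qquad f(0)=f_0\,.
\end{equation}
For regular data, \eqref{vlasov} is locally well posed as soon as $\nabla V\in L^1$. Moreover, the derivation of \eqref{vlasov} is formally correct under this condition. Hence the natural question is the following: \emph{does the mean field limit hold for every integrable force?}

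The positive results cover a growing part of this class; see \cite{jabin} for a survey of the earlier ones. Regular forces were treated by Braun and Hepp \cite{BH} and by Dobrushin \cite{Dob}, singularities $|x|^{-\alpha}$ with $\alpha<1$ by Hauray and Jabin \cite{HJ}, and bounded forces by Jabin and Wang \cite{JW}. Bresch, Duerinckx and Jabin \cite{BDJ} work in the setting of locally integrable forces, and prove the limit for the locally square integrable ones. Duerinckx and Jabin then reached the planar Coulomb force \cite{DJ1} and, for short times and $d\ge6$, all exponents $\alpha<(d+1)/2$ \cite{DJ2}. Very recently, He and Lin \cite{HL1,HL2} proved the limit for the three-dimensional Coulomb and Newton forces on a short time interval. Other results use a cutoff \cite{LP,FP}, monokinetic data \cite{Ser}, or a vanishing noise \cite{NN}.

The known thresholds are thresholds for the methods. We are not aware of any earlier example of an integrable Hamiltonian force for which the limit fails with independent data.

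We prove that the answer to the question is negative, and that the failure can be total: the whole mass may disappear at time $0^+$. The precise statement is Theorem \ref{main}.

A force with a small $L^1$ norm has a small effect on a particle whose position is unknown to the sources of the force. So a counterexample must locate individual particles. In our construction a few pairs of particles do this, in the manner of Maxwell's demon. A rare pair falls into a deep and thin well, where its relative position runs along a coil and serves as a clock. The remaining relative coordinate then feels a time-dependent potential of our choice. With it we give this coordinate a tiny effective mass, so that it responds to a very low ridge of the potential as to a hard wall. The two particles become two hard plates, which move apart and expel a macroscopic part of the gas.

Several ingredients are classical: the fall to the centre \cite{LL}, the confinement to a curve by a strong potential \cite{RU}, the Ermakov--Lewis change of variables \cite{Lew}, and Gallavotti's use of Poisson obstacles \cite{Gal}. The general idea of building a machine into a potential well appears in the work of Tao \cite{Tao}. The only non-elementary results we quote are a theorem of Sinai \cite{Sin} and the Mecke formula \cite{LaP}.

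We point out the limits of the result. Our potential is not radial and not bounded from below, and it depends on $f_0$. We need $d\ge7$, and we do not obtain $\nabla V\in L^p$ for any $p>1$. In particular, we make no claim about power laws.\\

The paper has the following structure.
\begin{itemize}
\item Section 2 contains the assumptions, the main theorem and the proposition to which it is reduced.
\item In Section 3 we describe an ideal process, in which groups of particles are removed at prescribed times.
\item In Section 4 we realize the removals by means of a time-dependent potential acting on bonded pairs.
\item In Section 5 we construct a static trap which creates such a bond.
\item In Section 6 we distribute traps at random and prove the theorem.
\end{itemize}

\section{Notation and Assumptions}

We set $m=d-1$ and write points of $\R^d$ as $x=(u,w)\in\R\times\R^m$. We call $w$ the \emph{transverse} coordinate; its first component is $w^1$. We set $e=(1,0)$. For particles we write $X_i=(u_i,w_i)$. For an ordered pair $p=(i,j)$ we write $x_p=x_{ij}=X_i-X_j$, and similarly $w_p=w_{ij}$. The initial state of the system is $z\in\R^{2dN}$. The ball of radius $r$ centred at $0$ is $B_r$, and $s_-=\max(-s,0)$.

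\begin{hp}\label{hyp}
We assume that
\begin{itemize}
\item[a.] $d\ge7$;
\item[b.] $f_0$ is a compactly supported probability density on $\R^{2d}$, and $z$ has law $f_0^{\otimes N}$.
\end{itemize}
\end{hp}

\begin{thm}\label{main}
Assume Hypotheses \ref{hyp}, and let $\eps_0>0$. There exists an even potential $V\in W^{1,1}(\R^d)\cap C^\infty(\R^d\setminus\{0\})$, supported in $B_{\eps_0}$ and with $\norm{\nabla V}_{L^1}\le\eps_0$, such that:
\begin{itemize}
\item[(i)] for every $N$, system \eqref{newton} has almost surely a unique global classical solution, in which no two particles meet;
\item[(ii)] along a sequence $N\to\infty$, for every $K>1$,
$$
\frac1N\,\#\big\{i:\ |X_i(t)|\le K\ \text{ for some }t\in[1/K,K]\big\}\longrightarrow0\qquad\text{in probability}.
$$
\end{itemize}
In particular, along this sequence and for every $t>0$, the empirical measure and the one-particle marginal converge vaguely to zero.
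\end{thm}

The failure is not due to the limit equation. Suppose that $f_0$ is Lipschitz and fix $T$. For fields $F$ with $|F|+|\nabla_xF|\le1$ on $[0,T]$, the transported spatial densities satisfy $\norm{\rho_F}_{W^{1,\infty}}\le C$ and $\norm{\rho_F-\rho_{F'}}_\infty\le C\norm{F-F'}_\infty$. If $\eps_0$ is small, the map $F\mapsto-\nabla V*\rho_F$ is therefore a contraction, and \eqref{vlasov} has a compactly supported Lipschitz solution on $[0,T]$.

The potential $V$ is a sum of smooth terms. Each of them is provided by the next statement.

\begin{prop}\label{step}
Assume Hypotheses \ref{hyp}. Let $V_0\in C_c^\infty(\R^d)$ be even, and let $R,\eta\in(0,1/10)$. For every sufficiently large $N$ there is an even $V_1\in C_c^\infty(B_{3R})$, with $\norm{\nabla V_1}_{L^1}\le\eta$, for which the following holds. In the system \eqref{newton} with potential $V_0+V_1$, with probability at least $1-\eta$, at least $(1-\eta)N$ particles satisfy $|X_i(t)|>1/\eta$ for all $t\in[\eta,1/\eta]$.
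\end{prop}

Until the end of the proof of this proposition we fix $V_0,R,\eta$ and set $T=1/\eta$. Let $L\ge1$ be a bound for $|\nabla V_0|$ and $|\nabla^2V_0|$. Let $C_0\ge1$ bound, on $[0,T]$, the position and the speed of any particle which starts in the support of $f_0$ and has acceleration at most $L$. A length $\ell\in(0,R/10)$ will be chosen in Section 6, and we set
\begin{equation}\label{t0}
t_0=\min\Big\{\frac\eta2,\frac{\ell}{8C_0},\frac{\ell}{8L}\Big\}\,.
\end{equation}

\section{The ideal process}

We start with a one-dimensional billiard. Two \emph{plates} have positions
$$
u_++c(s)+s\qquad\text{and}\qquad u_-+c(s)-s\,,\qquad 0\le s\le\ell\,,
$$
with $c(0)=c'(0)=0$. Finitely many \emph{right targets} are initially at rest to the right of the first plate, and interact only with it. Finitely many \emph{left targets} are at rest to the left of the second plate, and interact only with it. The variable $c$ has mass $2$ and the targets have mass $1$. The motion is free, except when a plate with velocity $p$ meets one of its targets, with velocity $v$. Then the velocities become
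\begin{equation}\label{elastic}
\tilde p=\frac{p+2v}3\,,\qquad \tilde v=\frac{4p-v}3\,,
\end{equation}
and $c'$ jumps by $\tilde p-p$.

\begin{lem}\label{billiard}
For almost all initial positions there are finitely many collisions, they occur one at a time, and none occurs at $s=0$ or $s=\ell$. In this case:
\begin{itemize}
\item[(i)] the first plate always moves to the right, and the second to the left;
\item[(ii)] for at least one of the plates, all its targets at initial distance less than $\ell$ are struck;
\item[(iii)] if there is a collision, then the final velocities of $c$ and of the struck targets are nonzero and pairwise distinct.
\end{itemize}
\begin{proof}
Subtract $s$ from the positions of the right targets and add $s$ to those of the left targets. We obtain a billiard in a polyhedral cone, with orthogonal reflections for the kinetic energy metric. By Sinai's theorem \cite{Sin}, a trajectory which avoids the faces of codimension two has a number of reflections bounded in terms of the cone only. The initial velocity is fixed. By unfolding, the initial positions which lead to a face of codimension two, or to a collision at $s=0$ or $s=\ell$, lie in finitely many hyperplanes.

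At a collision on the right we have $0\le v<\tilde p<p$ and $\tilde v>\tilde p$. So the first plate keeps a positive velocity, the right targets keep nonnegative velocities, and the velocity of the second plate decreases. The left side is symmetric, and (i) follows by induction. The distances covered by the plates add up to $2\ell$, which gives (ii).

Say that a rational number has order $n$ if its reduced denominator is $3^n$. We claim that, after the $n$-th collision, $c'$ and the velocity of the target just struck have order $n$, while the other targets have velocities of lower order. This is clear for $n=1$. The next collision involves a different target, because the last one is moving away from its plate. Hence \eqref{elastic} gives the claim for $n+1$.

So the order of the final velocity of a struck target is the index of its last collision. Only the last target has the same order as $c'$, and the two velocities differ by more than $1$. This proves (iii).
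\end{proof}
\end{lem}

A \emph{scenario} of length $n\ge0$ is a list
$$
\sigma=(z;t_1,p_1;\dots;t_n,p_n)\,,\qquad 0<t_1<\dots<t_n<T\,,
$$
where $z\in(\operatorname{supp}f_0)^N$ and the $p_l$ are ordered pairs of distinct labels. We give the set of scenarios of length $n$ the measure $\mm$, the product of $f_0^{\otimes N}dz$, of $dt_1\cdots dt_n$ and of the counting measure on the pairs.

The \emph{ideal motion} of a scenario is defined as follows. At time $0$ all particles are \emph{active}. Active particles follow \eqref{newton} with potential $V_0$, the sum being restricted to the active particles. At time $t_l$, with $p_l=(i,j)$, we run the billiard with $u_+=u_i$ and $u_-=u_j$. Its right targets are the other active particles $k$ with $|w_k-w_i|<\ell$ and $u_k>u_i$. Its left targets are those with $|w_k-w_j|<\ell$ and $u_k<u_j$. The particles $i$, $j$ and all the struck targets are \emph{removed}: they are not active for $t>t_l$. The other particles are unaffected.

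For removed particles we keep track only of the transverse coordinates, which continue along straight lines. A struck target keeps its transverse velocity, while $i$ and $j$ both take the velocity $(\dot w_i+\dot w_j)/2$.

For an active particle $i$, let $n_\pm(i,t)$ be the number of other active particles $k$ with
$$
|w_k-w_i|<\ell\qquad\text{and}\qquad 0\le\pm(u_k-u_i)<\ell\,.
$$
Divide $B_{C_0}$ into $n_\ell$ cells of diameter less than $\ell$, and order the particles of each cell according to $u$. This shows that, at every time and for each sign,
\begin{equation}\label{poor}
\#\{i\text{ active}:\ n_\pm(i,t)<h\}\le n_\ell\lceil h\rceil\qquad\text{for all }h>0\,.
\end{equation}

The following inductive definition selects the scenarios for which the ideal motion makes sense and has no coincidences.

\begin{defn}
Scenarios of length $0$ are admissible. A scenario of length $n\ge1$ is \emph{admissible} if its truncation of length $n-1$ is regular and, at time $t_n$, both particles of $p_n=(i,j)$ are active, $|w_{ij}|>2\ell$ and $n_+(i,t_n)\ge1$. An admissible scenario is \emph{regular} if:
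\begin{itemize}
\item[(R1)] when $n\ge1$, at time $t_n$ no other active particle $k$ has $|w_{ki}|=\ell$, $|w_{kj}|=\ell$, $u_k=u_i$ or $u_k=u_j$, and the billiard is as in Lemma \ref{billiard};
\item[(R2)] $w_p(t)\ne w_{p_l}(t_l)$ for all $l\le n$, all $p\ne p_l$ and all $t\in[t_l,T]$;
\item[(R3)] $x_p(t)\ne x_{p'}(s)$ whenever $s,t\le t_0$, the pairs $p,p'$ are distinct as unordered pairs, $p$ is active at time $t$ and $p'$ is active at time $s$.
\end{itemize}
\end{defn}

In a regular scenario each billiard has at least one collision, because $n_+\ge1$. So Lemma \ref{billiard}(iii) applies.

\begin{lem}\label{generic}
Almost every admissible scenario is regular.
\begin{proof}
Fix the times, the pairs, and one of the finitely many possible choices of the removed sets. With these sets prescribed, the motion is defined for every $z$. Consider the map which sends $z$ to the states of the active particles at time $t_l$, together with the states of the earlier removed particles at their removal times. It preserves Lebesgue measure. So (R1) holds almost everywhere, by Lemma \ref{billiard}.

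For (R2), let $p_l=(i,j)$ and $\bar w=w_{ij}(t_l)$. Use $\bar w$ and $w_i+w_j$ as coordinates, and fix all coordinates except $\bar w$. After $t_l$, the transverse paths of the other particles do not depend on $\bar w$. Those of $i$ and $j$ are a fixed line shifted by $\pm\bar w/2$. Thus each equation $w_p(t)=\bar w$, with $p\ne p_l$, confines $\bar w$ to a fixed Lipschitz curve, which is a null set in $\R^m$.

For (R3), choose a label $k$ in $p'$ but not in $p$, and shift $X_k(0)$ by $\xi$. By Gronwall's lemma, for $t\le t_0$ each displacement $X_i(t)-X_i(0)$ is a Lipschitz function of $\xi$, with constant $\cosh(\sqrt{2L}\,t_0)-1\le1/8$. So $x_p(t)-x_{p'}(s)$ equals $\pm\xi$ plus a $\frac12$-Lipschitz function of $\xi$, and it is Lipschitz in $(s,t)$. It vanishes for exactly one value of $\xi$, which is a Lipschitz function of $(s,t)$. These values form a null set in $\R^d$.
\end{proof}
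\end{lem}

\section{The bonded system and its properties}

Let $B\in C_c^\infty(\R^d)$ be even, and let $U(t,q)$ be smooth on $[0,\infty)\times\R$, with compact support in $q$. We set
$$
\Phi=\frac{V_0}N+B\,,\qquad \cV=\sum_{k<k'}\Phi(X_k-X_{k'})\,.
$$
The \emph{bonded motion} of a regular scenario is defined as follows. No particle is removed, and $\ddot X_k=-\nabla_{X_k}\cV$ for each particle which is not in a bond. At time $t_l$ the pair $p_l=(i,j)$ becomes a \emph{bond}. From then on
$$
X_i=c_l+\tfrac12(x^l+q_le)\,,\qquad X_j=c_l-\tfrac12(x^l+q_le)\,,\qquad x^l:=x_{ij}(t_l)\,,
$$
where
\begin{equation}\label{bond}
2\ddot c_l=-\nabla_{c_l}\cV\,,\qquad \ddot q_l=-2\partial_{q_l}\cV-\partial_qU(t-t_l,q_l)\,.
\end{equation}
Here $q_l(t_l)=0$, and the velocities $\dot c_l$ and $\dot q_l=\dot u_i-\dot u_j$ are continuous at $t_l$. The words ``active'' and ``removed'' will always refer to the ideal motion of the scenario.

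\begin{defn}
A regular scenario is \emph{$(\delta,\gamma)$-good} if its bonded motion has the following properties on $[0,T]$.
\begin{itemize}
\item[(G1)] Active particles are within $\delta$ of their ideal positions and velocities. All transverse speeds are at most $C_0+1$.
\item[(G2)] A particle removed at $t_l$ satisfies $|u|>1/\delta$ for $t\ge t_l+\delta$.
\item[(G3)] Outside a set of times of measure $\delta$, any two particles at distance at most $1$ are both active or form a bond.
\item[(G4)] $|q_l|\le4\ell$ for all $l$.
\item[(G5)] \textup{(R2)} and \textup{(R3)} hold for the bonded motion, with the two sides at distance at least $\gamma$.
\end{itemize}
\end{defn}

\begin{prop}\label{bonded}
Fix $N$, $M$ and $\delta>0$. There exist $B$ supported in $B_{2\ell}$ with $\norm{\nabla B}_{L^1}\le\delta$, a function $U$ vanishing for $|q|\ge5\ell$, and $\gamma>0$, with the following property. The admissible scenarios of length at most $M$ which are not $(\delta,\gamma)$-good have measure at most $\delta$.
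\end{prop}

We use a standard fact about small masses, whose proof we recall.

\begin{lem}\label{light}
Let $W_\mu(t,X,Y)\to W(t,X,Y)$ in $C^\infty_{loc}$ as $\mu\to0$, and let $\mathsf M$ be a positive definite matrix. Suppose that, on a compact interval, $(X^*,Y^*)$ solves
$$
\mathsf M\ddot X=-\nabla_XW\,,\qquad \nabla_YW=0\,,
$$
and that $\nabla^2_YW>0$ along it. Let $(X,Y)$ solve
$$
\mathsf M\ddot X=-\nabla_XW_\mu\,,\qquad \mu\ddot Y=-2\nabla_YW_\mu\,.
$$
If $(X,\dot X,Y,\sqrt\mu\,\dot Y)\to(X^*,\dot X^*,Y^*,0)$ at the initial time, then this holds uniformly on the interval.
\begin{proof}
Near the limit trajectory, $W_\mu(t,X,\cdot)$ has a nondegenerate local minimizer $Y_\mu(t,X)$, with bounded derivatives. Put $y=Y-Y_\mu$ and
$$
\mathcal H=\tfrac\mu4|\dot y|^2+W_\mu(t,X,Y_\mu+y)-W_\mu(t,X,Y_\mu)\,.
$$
The potential part is comparable to $|y|^2$, and its derivatives in $(t,X)$ at fixed $y$ are $O(|y|^2)$. Hence, as long as the solution is near the limit trajectory,
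$$
\dot{\mathcal H}=-\tfrac\mu2\,\dot y\cdot\tfrac{d^2}{dt^2}Y_\mu+O(|y|^2)\le C\mathcal H+C\mu\,.
$$
Gronwall's lemma, applied to $\mathcal H$ and then to $X-X^*$, gives the result.
\end{proof}
\end{lem}

\begin{proof}[Proof of Proposition \ref{bonded}]
The scenarios of length at most $M$ have finite total measure. We take three limits, one after the other. Each holds for almost every scenario under consideration, so each parameter can be fixed at the cost of a set of scenarios of arbitrarily small measure.

\emph{Step 1. The ridge and the massless system.} Let $h$ be smooth, even and supported in $[-1,1]$. We take it convex and nonincreasing on $[1/4,\infty)$, with $h'=-1$ on $[1/4,1/2]$. Let $\tilde h$ be the convex function which equals $h$ on $[1/4,\infty)$ and is affine on $(-\infty,1/2]$. For a large integer $\lambda$ and $0<r\le\lambda^{-4}$, set
$$
B(u,w)=\lambda^3r\,h(u/r)\,\chi_\lambda(|w|)\,,
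$$
where $\chi_\lambda=1$ on $[0,\ell-1/\lambda]$, $\chi_\lambda=0$ on $[\ell,\infty)$ and $|\chi_\lambda'|\le2\lambda$. Then $|\nabla B|\le C\lambda^3$ and $\norm{\nabla B}_{L^1}\le C\lambda^3r\to0$.

Let $\alpha(t)$ be smooth and nondecreasing, equal to $2\lambda t$ on $[0,\ell/\lambda]$, and equal to a constant not exceeding $3\ell$ for $t\ge2\ell/\lambda$. Let $\theta(t)\in[0,1]$ be smooth, equal to $1$ on $[\lambda^{-2},\ell/\lambda-\lambda^{-2}]$, and equal to $0$ at $t=0$ and for $t\ge\ell/\lambda$. We call $[t_l,t_l+\ell/\lambda]$ the $l$-th \emph{sweep}. We discard the scenarios in which two of the times $t_l$ are at distance at most $2\ell/\lambda$.

Denote by $X$ the centres of the bonds and the positions of the other particles. Write
\begin{equation}\label{W}
q_l=\alpha(t-t_l)+\theta(t-t_l)Y_l\,,\qquad W(t,X,Y)=\frac{\lambda^3}2\sum_lY_l^2+\cV\,.
\end{equation}
In the \emph{massless system}, $X$ follows the same equations as in the bonded motion, while the equations for the $q_l$ are replaced by $\nabla_YW=0$.

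We first study a modified version of it. During the sweep of $p_l=(i,j)$, we replace all the terms $B(X_k-X_{k'})$ which involve $i$ or $j$ by
\begin{equation}\label{modified}
\sum_{k\text{ right}}\lambda^3r\,\tilde h\Big(\frac{u_k-u_i}r\Big)+\sum_{k\text{ left}}\lambda^3r\,\tilde h\Big(\frac{u_j-u_k}r\Big)\,,
\end{equation}
where the sums run over the targets of the ideal motion. The modified $W$ is uniformly convex in $Y$ for large $\lambda$. So $Y$ is a smooth function of $(t,X)$, and $X$ solves Newton's equations for the potential $\min_YW$. The forces are bounded independently of $r$.

\emph{Step 2. Choice of $r$.} Let $I$ be the integral over $[0,T]$ of the sum of $|\nabla B(X_k-X_{k'})|$ over the terms which have not been replaced, excluding those in which $k,k'$ form a bond.

Fix the times, the pairs and the sets of targets, and let $z$ be distributed according to Lebesgue measure on a ball. The flow preserves volume. At a bonding time we keep $x^l$ and forget a bounded relative velocity. Hence the variables $(X,\dot X,(x^l)_l)$ have, at each time, a bounded density with bounded support, uniformly in $r$ and in the times $t_l$. Each term of $I$ vanishes unless $|u_k-u_{k'}|\le r$, and here $u_k-u_{k'}$ is a nonconstant affine function of these variables. There are finitely many choices of pairs and targets, so
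$$
\int I\,dz\,dt_1\cdots dt_n\le C(N,M,\lambda)\,r\,.
$$
We choose $r=r(\lambda)$ so that the right-hand side is at most $\lambda^{-2}$. Then $I\to0$ as $\lambda\to\infty$, for almost every scenario.

\emph{Step 3. The limit $\lambda\to\infty$.} Fix a regular scenario for which $I\to0$. Suppose, by induction on $l$, that the states of the active particles at time $t_l$ converge to the ideal ones. Consider the $l$-th sweep. The forces which do not come from \eqref{modified} have total impulse $o(1)$ during it, and transverse positions change by $O(1/\lambda)$.

For a target $k$, let $d_k$ be $u_k-u_i$ (right target) or $u_j-u_k$ (left target). Let $g_k=d_k+\theta Y_l/2$ be the value which $d_k$ would have if $Y_l=0$. Let $\varphi_k=-\lambda^3\tilde h'(d_k/r)\in[0,\lambda^3]$ be the force on the target. The equation $\partial_{Y_l}W=0$ reads $\lambda^3Y_l=-\frac\theta2\sum_k\varphi_k+O(1)$, so that
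\begin{equation}\label{gap}
d_k=g_k+\frac{\theta^2}{4\lambda^3}\sum_{k'}\varphi_{k'}+O(\lambda^{-3})\,.
\end{equation}
Thus $\varphi_k=0$ as long as $g_k$ is bounded below by a positive constant.

Suppose now that $\theta=1$, that $|g_k|\le1/5$ for one target, and that the other gaps are bounded below by a positive constant. If $\varphi_k=\lambda^3$, then \eqref{gap} gives $d_k>r$, which is absurd. Therefore $\varphi_k<\lambda^3$, and so
\begin{equation}\label{side}
d_k>r/2\,.
\end{equation}
Moreover $d_k<r$ if $\varphi_k>0$. In both cases $\varphi_k>0$ and $\varphi_k=0$, \eqref{gap} yields
$$
\varphi_k=4\lambda^3(g_k)_-+O(1)\,.
$$
The centre of the bond has mass $2$ and receives the opposite force. Hence $\ddot g_k=6\lambda^3(g_k)_-$, up to a force with impulse $o(1)$.

When $g_k$ reaches $0$ with a speed of order $\lambda$, it therefore performs half an oscillation. This has duration $O(\lambda^{-3/2})$ and depth $O(\lambda^{-1/2})$, and it reverses $\dot g_k$ up to a factor $1+o(1)$. Together with the conservation of momentum, this is the rule \eqref{elastic}.

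By (R1), the collisions of the billiard are isolated and do not occur at the ends of the sweep. We can apply the argument to each of them in turn. In the time $s=\lambda(t-t_l)$, the sweep converges to the billiard, and $Y_l\to0$ uniformly. The particles which remain active receive an impulse $o(1)$.

After the sweep $\theta=0$, and the forces on the removed particles have bounded impulse. By Lemma \ref{billiard}(iii), each particle $k$ removed at $t_l$ satisfies, uniformly for $t\ge t_l$,
\begin{equation}\label{escape}
u_k(t)/\lambda\longrightarrow s_k\,(t-t_l)\,,\qquad s_k\ne0\,.
\end{equation}
The slopes $s_k$ of the particles removed at $t_l$ are distinct, except for the two particles of the bond. For particles removed at different times, the limits in \eqref{escape} agree at one time at most.

So a removed particle spends a time $o(1)$ at bounded distance from any other particle, its partner in a bond excepted. The impulses which it exchanges with these particles through $V_0$ tend to zero. It follows that the active particles, and the transverse coordinates of all particles, converge to the ideal motion. This closes the induction.

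We check that, for large $\lambda$, the modification \eqref{modified} does not change $W$ near the trajectory.
\begin{itemize}
\item For a target and its plate, $\chi_\lambda=1$, and $h=\tilde h$ by \eqref{side}.
\item Consider any other pair made of a particle of the bond and of a particle active at $t_l$. Either the transverse distance exceeds $\ell$, or the second particle stays behind the plate, at a positive distance. This follows from (R1), from $|w_{ij}|>2\ell$ and from Lemma \ref{billiard}(i).
\item The particles removed earlier are far away, by \eqref{escape}.
\end{itemize}
So our trajectory solves the unmodified massless system, and $\nabla_Y^2W>0$ along it.

Now fix $\lambda$ large. Outside a set of scenarios of small measure, the massless motion satisfies $|Y_l|<\ell/2$, and it satisfies (G1)--(G5) with room to spare. Precisely, we can replace $\delta$ by $\delta/2$, $C_0+1$ by $C_0+1/2$ and the distance $1$ in (G3) by $2$, and (G5) holds with some margin $2\gamma>0$.

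\emph{Step 4. A small mass.} For $\mu\in(0,1)$ set $\theta_\mu=\sqrt\mu+(1-\sqrt\mu)\theta$. Define $W_\mu$ as in \eqref{W}, with $\theta_\mu$ in place of $\theta$. Replace the equation $\nabla_YW=0$ by
\begin{equation}\label{lightsys}
\dot Y_l=P_l/\mu\,,\qquad \dot P_l=-2\partial_{Y_l}W_\mu\,,\qquad Y_l(t_l)=P_l(t_l)=0\,.
\end{equation}
Since $\theta(0)=0$, the massless motion also has $Y_l(t_l)=0$. We apply Lemma \ref{light} between consecutive times $t_l$; the vectors $x^l$ enter as convergent parameters. As $\mu\to0$, the variables $X,\dot X,Y$ converge uniformly to those of the massless motion. We fix $\mu$ small.

\emph{Step 5. Construction of $U$.} Let $\varrho(t)\in(0,1]$ be smooth, and set
\begin{equation}\label{U}
U(t,q)=-\ddot\alpha\,q+\frac12\Big(\frac{2\lambda^3}{\varrho^2}-\frac{\ddot\varrho}\varrho\Big)(q-\alpha)^2\,.
\end{equation}
In \eqref{bond}, put $q_l=\alpha+\varrho Y_l$ and $P_l=\varrho^2\dot Y_l$, with $\alpha$ and $\varrho$ evaluated at $t-t_l$. A direct computation gives
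\begin{equation}\label{lens}
\dot Y_l=\varrho^{-2}P_l\,,\qquad \dot P_l=-2\lambda^3Y_l-2\varrho\,\partial_{q_l}\cV\,,
\end{equation}
with $Y_l(t_l)=0$ and $P_l(t_l)=\varrho(0)\,(\dot q_l(t_l)-2\lambda)$.

Since $\theta_\mu^{-2}\le1/\mu$, there is a sequence of functions $\varrho$ such that
$$
\varrho(0)\to0\,,\qquad \varrho\to\theta_\mu\ \text{ in }L^1(0,T)\,,\qquad \int_0^t\varrho^{-2}\to\frac t\mu\ \text{ uniformly on }[0,T]\,.
$$
Indeed, on each interval of length $1/n$ we lower $\theta_\mu$ on a subinterval of length $1/n^2$, until the average of $\varrho^{-2}$ on the interval is $1/\mu$. We then add a dip at $t=0$, so narrow that it contributes $o(1)$ to the integral.

The derivatives of $\cV$ are bounded. By \eqref{lens} and Gronwall's lemma, $Y_l$ and $P_l$ are bounded. The $P_l$ are then uniformly Lipschitz, and the $Y_l$ are equicontinuous. Every limit point solves the system of Step 4. By uniqueness, $X,\dot X,Y$ converge uniformly to its solution.

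We fix $\varrho$ far enough in the sequence. Outside a set of scenarios of small measure we have $|q_l-\alpha|\le|Y_l|<\ell$, and (G1)--(G5) hold. Finally, we multiply $U$ by a cutoff equal to $1$ for $|q|\le4\ell$ and to $0$ for $|q|\ge5\ell$. This does not change these motions. Lemma \ref{generic} completes the proof.
\end{proof}

\section{The traps}

We now build a static potential which creates a bond. Given $\Lambda>1$ and $a>0$, consider the small cylinder
$$
D=\{|u|\le\Lambda a,\ |w|\le a\}\,.
$$
Let $\eps\in(0,1/10)$ and $C_1=2C_0+3$. A path $x=(u,w)$ \emph{enters $D$ cleanly} at a given time if, at that time,
\begin{equation}\label{clean}
\begin{gathered}
x=(\Lambda a\upsilon,a\omega)\,,\qquad |\upsilon|\le1-\eps\,,\qquad |\omega|=1\,,\\
|\omega^1|\ge\eps\,,\qquad \omega\cdot\dot w\le-\eps\,,\qquad |\dot x|\le C_1\,.
\end{gathered}
\end{equation}

\begin{lem}\label{trap}
There are constants $C_*$ and $\Lambda_*$, depending only on $d,\eps,C_1$, with the following property. Let $U$ be as in Proposition \ref{bonded}, let $C_f>0$ and $\Lambda\ge\Lambda_*$, and let $a$ be small enough. Then, for all small $b>0$, there is $G\in C^{1,1}_c(\R^d)$ such that:
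\begin{itemize}
\item[(i)] $G$ is supported in $D\cup\cT$, where $\cT=[-6\ell,6\ell]\times\cT'$ and the compact set $\cT'\subset B_a$ can be covered by $C(a)\,b^{-23/10}$ balls of radius $b$;
\item[(ii)] $\norm{\nabla G}_{L^1}\le C_*\Lambda a^m+o(1)$ as $b\to0$;
\item[(iii)] suppose that $\ddot x=-\nabla G(x)+\mathsf f(t)$ with $|\mathsf f|\le C_f$, and that $x$ enters $D$ cleanly at time $0$. As long as $t\le T$ and $|u|\le5\ell$, we have $|w|\le2a$, $|\dot w|\le2b^{-13/10}$ and
$$
\ddot u=-\partial_qU(t,u)+e\cdot\mathsf f+\mathsf r(t)\,,\qquad \int|\mathsf r|\,dt\le Ca\,,
$$
where $C$ does not depend on $a$ or $b$.
\end{itemize}
\begin{proof}
We use the variable $\xi=w/a$ and set $v=b^{-13/10}$. We describe the potential in the half-space $\{\xi^1>0\}$ and extend it by reflection. Let $\tau$ be small and $H$ large, depending only on $\eps$ and $C_1$. Set $y=\xi-\tau e_1$, where $e_1$ is the first basis vector of $\R^m$.

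\emph{Step 1. The funnel.} Let $g$ be smooth and nonincreasing, with $g(s)=s^{-5/2}$ for $s\le1-2\tau$ and $g(s)=0$ for $s\ge1-\tau$. Let $\chi_1$ be a cutoff which vanishes below $\eps/4$ and equals $1$ above $\eps/2$. Set
$$
G_1=-H\,g(|y|)\,\chi_1(y^1/|y|)\,.
$$
The gradient of $G_1$ is $O(|y|^{-7/2})$, so $G_1\in W^{1,1}(\R^m)$.

\emph{Step 2. The coil.} Put $\kappa=b^{3/4}$. In $\mathbb C^2\times\R\subset\R^m$ consider the curve
$$
\vartheta\longmapsto\frac\tau{20}\big(e^{i\vartheta},e^{i\kappa\vartheta},\kappa^2\vartheta\big)\,,\qquad 0\le\vartheta\le\kappa^{-2}\,.
$$
It is an orbit of a one-parameter group of isometries. Its diameter is at most $\tau/5$, and its length is at least $\tau b^{-3/2}/20$. For small $b$ we can keep an initial arc of length $2vT/a$, which we call the coil. We prolong it backwards by a tangent segment. After a rigid motion, this segment runs along the first axis from $y^1=b$ to $y^1=-\tau/2$. Let $\Gamma(s)$ be the resulting $C^{1,1}$ curve, parametrized by arc length. It lies in $\{0<\xi^1\le\tau+b\}$, and
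\begin{equation}\label{reach}
|\Gamma(s)-\Gamma(s')|\ge c\min\{|s-s'|,\kappa\}\,.
\end{equation}

To check \eqref{reach} on the coil, use the first, second or third component, according as $|\vartheta-\vartheta'|$ lies in $[0,\pi]$, $[\pi,\pi/\kappa]$ or $[\pi/\kappa,\infty)$. In the last two cases the distance is at least $2\kappa$, in units of $\tau/20$. Next, compare a point of the segment, with parameter $\vartheta\le0$, and a point of the coil, with parameter $\vartheta'$. If $\vartheta'\le\pi$, use the first component. If $\vartheta'>\pi$ and $|\vartheta|\ge\sqrt\kappa$, use its modulus. In the remaining case, the point of the segment is within $\kappa$ of the backward continuation of the orbit, and the previous bound applies.

Since $b\ll\kappa$ and the curvature is bounded, every $\xi$ within distance $3b$ of $\Gamma$ has a unique nearest point $\Gamma(s(\xi))$. Let $\chi$ be a smooth nonincreasing cutoff, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Set
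$$
G_2=-\frac{v^2}2\,\chi\Big(\frac{\operatorname{dist}(\xi,\Gamma)}b\Big)\,.
$$

\emph{Step 3. Definition and size of $G$.} Let $\beta(y^1)$ increase from $0$ to $1$ across the layer $\eps b/10\le y^1\le\eps b/10+b^2$. Let $\psi$ be supported in $[-1,1]$, with $\psi=1$ on $[-1+\eps/2,1-\eps/2]$. Let $\psi_0$ be supported in $[-6\ell,6\ell]$, with $\psi_0=1$ on $[-5\ell,5\ell]$. Let $\chi_2(s)$ have bounded derivatives, vanish on the segment and near both ends of the coil, and equal $1$ on the coil at distance more than $1$ from its ends. We define
\begin{align*}
G={}&\psi\Big(\frac u{\Lambda a}\Big)\,\beta\,G_1+\psi_0(u)\,(1-\beta)\,G_2\\
&+\chi\Big(\frac{\operatorname{dist}(\xi,\Gamma)}{2b}\Big)\,\chi_2(s(\xi))\,U\Big(\frac{a\,s(\xi)}v,u\Big)\,.
\end{align*}
The first term is supported in $D$. The other two are supported in a tube of radius $2b$ and length $C(a)v$ in the variable $\xi$. This gives (i).

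The functions $\beta G_1$ are bounded in $W^{1,1}(\R^m)$, because the derivative of $\beta$ contributes only $O(b^{m-1-5/2})$. So the gradient of the first term has norm at most $C_*\Lambda a^m$. The gradients of the other terms have norm at most
$$
C(a)\,v^3b^{m-2}=C(a)\,b^{m-59/10}\,,
$$
which tends to zero since $m\ge6$. This proves (ii).

\emph{Step 4. The fall.} By symmetry we may assume $\omega^1\ge\eps$. We use the time $t/a$, and denote derivatives in this time by a prime. Velocities are unchanged, and the external force is $O(a)$. We shall see that the coil is reached in a bounded time. Hence, if $\Lambda_*$ is large, $\psi=1$ throughout Steps 4 and 5.

As long as $y^1/|y|\ge\eps/2$, the force of the funnel is central and attractive. Let $E$ be the transverse energy and $J$ the angular momentum about $y=0$. They are initially bounded in terms of $C_1$, and they change by $O(a)$ along a path of bounded length and duration.

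Initially $|y|'\le-\eps/2$ if $\tau$ is small, and $|y|''\le C$ for $|y|\ge1/2$. So, for small $\tau$, the path reaches $|y|=1-2\tau$ in time $O(\tau/\eps)$, and its direction $y/|y|$ changes by less than $\eps/4$. From then on, if $H$ is large,
$$
(|y|')^2=2E+2H|y|^{-5/2}-|J|^2|y|^{-2}\ge H|y|^{-5/2}\,.
$$
Thus $|y|$ decreases, and the length and the duration of the path remain bounded. The further change of direction is at most $CH^{-1/2}\int_0^1s^{-3/4}ds$, which is less than $\eps/8$ for large $H$. So the force remains central until the path reaches the layer.

At that moment $|y|\le b/4$, and $|y|$ and $y^1$ are both of order $b$. The speed is of order $b^{-5/4}$, while its non-radial part is $O(b^{-1})$. Hence $-(y^1)'\ge c\,b^{-5/4}$.

\emph{Step 5. Crossing the layer.} Near the axis, in the layer, $G_2=-v^2/2<G_1$. So the force produced by the derivative of $\beta$ is parallel to the axis and points forward. The remaining force is $O(b^{-7/2})$. Therefore the layer is crossed in time $O(b^{2+5/4})$, and the remaining force has impulse $O(b^{-1/4})$. The path leaves the layer within distance $b/2$ of the axis, with lateral speed $O(b^{-5/4})=o(v)$. Its energy is still bounded, so its velocity along $\Gamma$ is $(1+o(1))v$.

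\emph{Step 6. The clock.} From now on $a$ is fixed and $b\to0$. In the region $\operatorname{dist}(\xi,\Gamma)\le b$, the transverse forces other than $-\nabla G_2$ are bounded independently of $b$. Hence, up to the time $T/a$, the energy $\frac12|\xi'|^2+G_2$ is $O(v)$, and $|\xi'|\le(1+o(1))v$.

Along the segment, let $Z$ be the constant unit vector field tangent to it. Along the coil, let $Z$ be the generator of the group of isometries, normalized to have length one on $\Gamma$. In both parts $Z\cdot\nabla G_2=0$, and $\nabla Z$ is antisymmetric. So the momentum $\xi'\cdot Z(\xi)$ changes only by $O(1)$ in each part. Both $Z(\xi)$ and $\nabla s(\xi)$ equal the unit tangent of $\Gamma$ at $s(\xi)$, up to $O(b)$. In particular the momentum jumps by $O(bv)$ at the junction.

As long as the path stays in the tube, we conclude that
$$
\xi'\cdot Z=(1+o(1))v\,,\qquad s(\xi)'=(1+o(1))v\,.
$$
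The junction is therefore crossed only once, and the far end is not reached. The path cannot reach $\operatorname{dist}(\xi,\Gamma)=b$ either, since its speed there would be $O(\sqrt v)$.

Return to the time $t$. After an initial interval of length $O(a)$ we have $\chi_2=1$ and $a\,s(\xi)/v=t+O(a)+o(1)$. On the whole path, the force in the direction $e$ produced by $G$ comes only from its last term. This proves (iii).
\end{proof}
\end{lem}

\section{The non-convergence result}

We place traps at random in the region
$$
A=\{|u|<R,\ |w|<R,\ w^1>3\ell\}\,.
$$
Let $\Pi$ be a Poisson process in $A$, independent of $z$, with intensity
$$
\nu(dg)=\frac{\varkappa}{N^2\Lambda a^m}\,dg\,.
$$
We define
\begin{equation}\label{V1}
V_1(x)=NB(x)+\frac N2\sum_{g\in\Pi}\big(G(x-g)+G(-x-g)\big)\,.
\end{equation}
This function is even, of class $C^{1,1}$, and supported in a compact subset of $B_{3R}$. We shall use the Mecke formula \cite[Theorem 4.1]{LaP}: for nonnegative measurable $\Psi$,
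\begin{equation}\label{mecke}
\E\sum_{g\in\Pi}\Psi(g,\Pi)=\E\int\Psi(g,\Pi\cup\{g\})\,\nu(dg)\,.
\end{equation}

The parameters are chosen in the following order:
$$
\ell,\quad \varkappa,\quad M,\quad \eps,\quad N,\quad \delta,\quad (B,U,\gamma),\quad \Lambda,\quad a,\quad b\,.
$$
Here $B,U,\gamma$ come from Proposition \ref{bonded}, and $G$ from Lemma \ref{trap} with $C_f=2N\norm{\nabla\Phi}_\infty$. We take $\delta\le\min\{\ell/16,\eta/2\}$. We denote by $\cK$ the set of $(\delta,\gamma)$-good scenarios of length at most $M$. In this section, $C$ and $c$ depend only on $d,R,T,C_0$, unless stated otherwise.

A pair $p$ \emph{touches} the trap $g$ at time $t$ if $x_p(t)-g\in D\cup\cT$. We list the traps in the order in which they are first touched. Let $X^{(n)}$ be the motion with potential $V_0+V_1$ in which only the traps $g_1,\dots,g_n$ are kept. Let $g_{n+1}$ be the first other trap touched by $X^{(n)}$ before time $T$, if there is one. Let $t_{n+1}$ and $p_{n+1}$ be the time and the pair of this touch. Ties are broken by a fixed order. The true motion agrees with $X^{(n)}$ up to $t_{n+1}$, and up to $T$ if there is no further touch.

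Set $\sigma_n=(z;t_1,p_1;\dots;t_n,p_n)$ and $\cE_0=\{\sigma_0\in\cK\}$. On $\cE_n$, we say that the next touch, by $p_{n+1}=(i,j)$, is \emph{clean} if:
\begin{itemize}
\item it occurs at a positive time, strictly after the previous touches;
\item $x_{ij}-g_{n+1}$ enters $D$ cleanly at $t_{n+1}$;
\item in the ideal motion of $\sigma_n$, both $i$ and $j$ are active at $t_{n+1}$, and $n_+(i,t_{n+1})\ge1$.
\end{itemize}
We let $\cE_{n+1}$ be the event that $\cE_n$ holds, that the next touch exists and is clean, and that $\sigma_{n+1}\in\cK$.

\begin{lem}\label{track}
On $\cE_n$, the motion $X^{(n)}$ is within $C'a$ of the bonded motion of $\sigma_n$, uniformly on $[0,T]$. This holds for all positions, for the velocities of the particles which are not in a bond, and for $\dot c_l$ and $\dot q_l$. The constant $C'$ does not depend on $a$ or $b$.
\begin{proof}
We argue up to the first time at which the error reaches $\min\{\gamma,\ell\}/10$. The trap $g_l$ is not touched before $t_l$. After $t_l$, by (G5), it is touched only by $p_l$. So the relative position of $p_l=(i,j)$ solves
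$$
\ddot x_{ij}=-\nabla G(x_{ij}-g_l)+\mathsf f\,,\qquad \mathsf f=-\nabla_{X_i}\cV+\nabla_{X_j}\cV\,.
$$
The trap exerts no force on the centre of the pair or on the other particles.

By (G4), Lemma \ref{trap}(iii) applies. It shows that $w_{ij}$ stays within $3a$ of $w_{ij}(t_l)$, and that the equations \eqref{bond} hold up to an error $O(\Lambda a)$ in $L^1(0,T)$. The bonded system has Lipschitz forces. Gronwall's lemma gives an error at most $C'a$, which closes the argument for small $a$.
\end{proof}
\end{lem}

In particular, on $\cE_n$ a clean touch has $|w_{ij}|>2\ell$ in the ideal motion, so the new scenario $\sigma_{n+1}$ is admissible.

Let $\cE$ be the event that, for some $n<M$, $\cE_n$ holds and there is no further touch.

\begin{lem}\label{control}
We have, with $o(1)\to0$ as $a\to0$ and $b=b(a)$ small enough,
$$
\P(\cE^c)\le\frac{(C\varkappa T)^M}{M!}+CM\varkappa\Big(\eps+\frac{n_\ell}N+\delta+\frac1\Lambda\Big)+(1+C\varkappa)^M\delta+o(1)\,.
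$$
\begin{proof}
Deleting $g_{n+1}$ from $\Pi$ does not change $g_1,\dots,g_n$. So, by \eqref{mecke}, the conditional probability that $g_{n+1}$ belongs to a set determined by $z,g_1,\dots,g_n$ is at most the $\nu$-measure of that set. We work on $\cE_n$ and estimate such measures, using Lemma \ref{track}.

\emph{Tubes.} Each transverse relative path has length at most $Cb^{-13/10}$, so it is covered by $Cb^{-23/10}$ balls of radius $b$. By Lemma \ref{trap}(i), the traps $g$ for which $g+\cT$ is touched have measure at most $C(a)\,b^{m-46/10}$. This tends to zero with $b$.

\emph{Bonds.} The transverse relative position of a bond stays in a ball of radius $3a$. So the traps whose cylinder is touched by a bond have measure at most $C\varkappa/\Lambda$.

\emph{Other pairs containing a removed particle.} All velocities in the direction $e$ are bounded independently of $\Lambda,a,b$, and we take $\Lambda$ larger than this bound. During a time interval of length $a$, a relative position then moves by at most $C\Lambda a$ in $u$ and, by (G1), by at most $Ca$ in $w$. The traps whose cylinder it touches in this interval have measure at most $C\varkappa a/N^2$. By (G3), only $\delta/a+O(M)$ intervals matter. The total measure is at most $C\varkappa\delta+o(1)$.

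\emph{Active pairs.} The cylinders touched at time $0$, or exactly at one of the times $t_l$, have measure $o(1)$. Those entered through one of the two flat ends have measure at most $C\varkappa/\Lambda$. The remaining ones are of the form $g=x_p(t)-(\Lambda a\upsilon,a\omega)$, with $|\upsilon|\le1$ and $|\omega|=1$. In these coordinates the measure $\nu$ becomes
\begin{equation}\label{flux}
\frac{\varkappa}{N^2}\,(\omega\cdot\dot w_p(t))_-\,dt\,d\upsilon\,d\omega\,.
\end{equation}
So the entries which violate \eqref{clean} have measure at most $C\varkappa\eps$. By \eqref{poor} with $h=1$, those with $n_+(i,t)=0$ have measure at most $C\varkappa n_\ell/N$.

Summing these bounds over $n<M$, we control the probability of a touch which is not clean. Moreover, by \eqref{flux}, a clean touch by a given pair occurs in a set of times $\mathcal J$ with conditional probability at most $C\varkappa N^{-2}|\mathcal J|$. By induction, for every measurable set $\mathcal S$ of scenarios of length $n$,
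$$
\P\big(\cE_{n-1},\ \text{the $n$-th touch is clean},\ \sigma_n\in\mathcal S\big)\le(C\varkappa N^{-2})^n\,\mm(\mathcal S)\,.
$$
The scenarios of length $M$ have total measure at most $(N^2T)^M/M!$. The admissible scenarios outside $\cK$, including those of length $0$, have measure at most $\delta$. This gives the other two terms.
\end{proof}
\end{lem}

We can now prove the proposition stated in Section 2.

\begin{proof}[Proof of Proposition \ref{step}]
\emph{Step 1. Choice of $\ell$.} By the pigeonhole principle there is $c_1>0$, depending only on $d,R,C_0,\eta$, with the following property for large $N$. Any set of at least $\eta N$ points of $B_{C_0}$ contains at least $c_1N^2$ ordered pairs at distance at most $R/2$.

Let $\mathcal I$ be the event that at most $c_1N^2/2$ ordered pairs satisfy
$$
|w^1_{ij}(0)|\le5\ell\qquad\text{or}\qquad|\dot w_{ij}(0)|\le3\ell\,.
$$
Since $f_0$ is a density, Markov's inequality allows us to choose $\ell$ so that $\P(\mathcal I^c)\le\eta/12$ for all $N$. This fixes $t_0$ and $n_\ell$.

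\emph{Step 2. Rich touches.} Put $h=c_1N/(32n_\ell)$. A pair $(i,j)$ of active particles is \emph{rich} at time $t$ if $n_+(i,t)\ge h$ and $n_-(j,t)\ge h$. Let $Q$ be the number of indices $n\le M$ such that $\cE_{n-1}$ holds, the $n$-th touch is clean, $t_n\le t_0$, and $p_n$ is rich at time $t_n$.

By Lemma \ref{billiard}(ii), each of these touches, except possibly the last, removes at least $h$ particles in the ideal motion. Therefore
\begin{equation}\label{Qup}
Q\le1+32n_\ell/c_1\,.
\end{equation}

Let $\mathcal F$ be the event that $\cE$ and $\mathcal I$ hold and that at least $\eta N$ particles are still active after time $t_0$. On $\mathcal F$, these particles contain at least $c_1N^2/4$ ordered pairs with
$$
|x_{ij}(0)|\le R/2\,,\qquad w^1_{ij}(0)>5\ell\,,\qquad |\dot w_{ij}(0)|>3\ell\,.
$$
By \eqref{t0}, (G1) and Lemma \ref{track}, on $[0,t_0]$ the relative position of each such pair stays in $A$, at distance at least $\ell$ from its boundary. Its transverse relative velocity stays within $\ell$ of its initial value. By \eqref{poor}, at each time $t\le t_0$ at least $c_1N^2/8$ of these pairs are rich, if $N$ is large.

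Consider the points $g=x_p(t)-(\Lambda a\upsilon,a\omega)$, where $p$ is one of these pairs, rich at time $t\le t_0$, and $(\upsilon,\omega)$ satisfies \eqref{clean}. For small $a$, the cylinder $g+D$ is not met by another active pair during $[0,t_0]$. This follows from (G5) and, for the reversed pair, from the sign of $w^1$.

Nor is this cylinder met by $p$ before time $t$. Indeed, the path $w_p$ advances at speed at least $2\ell$ in a fixed direction, so an earlier contact would have to occur within a time $2a/\ell$. On this interval the velocity is constant up to $O(a)$, and \eqref{clean} excludes a contact.

Thus the parametrization is injective. We take $\eps\le c\ell$. By \eqref{flux}, the points $g$ form a set of $\nu$-measure at least $c\,c_1\ell t_0\varkappa$. We delete from it the traps touched through their tube, or by a pair containing a removed particle. By the proof of Lemma \ref{control}, these have measure at most $1$ once $\delta$, $1/\Lambda$, $a$, $b$ are small.

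If one of the remaining points $g$ is added to $\Pi$, the motion does not change before time $t$, and $g$ is counted in $Q$, except for a null set of times $t$. Hence \eqref{mecke} gives
$$
\E Q\ge(c\,c_1\ell t_0\varkappa-1)\,\P(\mathcal F)\,.
$$
In view of \eqref{Qup}, we can choose $\varkappa$, independently of $N$, so that $\P(\mathcal F)\le\eta/12$.

\emph{Step 3. The remaining parameters.} We choose $M$, and then $\eps$, to make the corresponding terms in Lemma \ref{control} small. This fixes $C_*$. By Lemma \ref{trap}(ii),
$$
\E\norm{\nabla(V_1-NB)}_{L^1}\le N\nu(A)\norm{\nabla G}_{L^1}\le\frac{C\varkappa C_*}N+o(1)\,.
$$
For every large $N$ we can now choose $\delta\le\eta/(2N)$, and then $\Lambda,a,b$, so that this expectation is at most $\eta/6$ and $\P(\cE^c)\le\eta/12$.

With probability at least $1-\eta/4$, the event $\cE$ holds and fewer than $\eta N$ particles are active after time $t_0$. Since $t_0+\delta\le\eta$, property (G2) and Lemma \ref{track} show that all the other particles satisfy $|X_i(t)|>1/\eta$ on $[\eta,T]$.

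By Markov's inequality there is a realization of $\Pi$ for which $\norm{\nabla V_1}_{L^1}\le\eta$ and this conclusion holds with probability at least $1-3\eta/4$ with respect to $z$.

Finally, we mollify $V_1$ with an even kernel. This does not increase $\norm{\nabla V_1}_{L^1}$, and it keeps the support in $B_{3R}$. The forces converge uniformly, so the trajectories converge uniformly on $[0,T]$ for each $z$. The conclusion consists of strict inequalities on a compact interval. It therefore holds with probability at least $1-\eta$ for a sufficiently fine mollification.
\end{proof}

It remains to add up the potentials.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\eps_0<1/10$. Set $\eta_n=2^{-n}\eps_0$, $R_1=\eps_0/4$ and $V^0=0$. Given $V^{n-1}$ and $R_n$, apply Proposition \ref{step} with $V_0=V^{n-1}$, $R=R_n$ and $\eta=\eta_n$. We obtain $N_n>N_{n-1}$ and a smooth potential $V^n=V^{n-1}+V_1$, for which the conclusion of the proposition holds with $N=N_n$.

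For the potential $V^n$ and a fixed $N$, the speeds are bounded on $[0,1/\eta_n]$. By Liouville's theorem, the initial states in a given ball for which two particles come within distance $r$ on this interval have Lebesgue measure $O(r^{d-1})$. So we can choose $R_{n+1}\le R_n/2$ such that, for every $N\le N_n$,
\begin{equation}\label{far}
\P\Big(\min_{i\ne j}\ \min_{t\le1/\eta_n}|X_i(t)-X_j(t)|\le3R_{n+1}\Big)\le\eta_n
\end{equation}
in the dynamics with potential $V^n$.

Let $V=\lim_nV^n$. The gradients converge in $L^1$, with $\norm{\nabla V}_{L^1}\le\eps_0$. All the supports lie in $B_{\eps_0}$, so $V\in W^{1,1}$ by Poincar\'e's inequality. Moreover $V=V^n$ outside $B_{3R_{n+1}}$. Hence $V$ is even and smooth away from the origin.

Outside the event in \eqref{far}, the motion with potential $V^n$ is the unique solution of \eqref{newton} with potential $V$ on $[0,1/\eta_n]$. Letting $n\to\infty$ with $N$ fixed, we obtain (i).

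Taking $N=N_n$, we find that, with probability at least $1-2\eta_n$, at least $(1-\eta_n)N_n$ particles satisfy $|X_i(t)|>1/\eta_n$ for all $t\in[\eta_n,1/\eta_n]$. This proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} Braun, W., Hepp, K. (1977). \emph{The Vlasov dynamics and its fluctuations in the $1/N$ limit of interacting classical particles.} Comm. Math. Phys., 56, 101--113.

\bibitem{BDJ} Bresch, D., Duerinckx, M., Jabin, P.-E. (2024). \emph{A duality method for mean-field limits with singular interactions.} arXiv:2402.04695.

\bibitem{Dob} Dobrushin, R. L. (1979). \emph{Vlasov equations.} Funct. Anal. Appl., 13, 115--123.

\bibitem{DJ1} Duerinckx, M., Jabin, P.-E. (2026). \emph{A duality method for mean-field limits with singular interactions: the 2D Vlasov--Poisson equation and fluctuations.} arXiv:2608.04104.

\bibitem{DJ2} Duerinckx, M., Jabin, P.-E. (2026). \emph{Approximate Liouville flow method for mean field.} arXiv:2612.40996.

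\bibitem{FP} Feistl-Held, M., Pickl, P. (2025). \emph{On the mean-field limit for the Vlasov--Poisson system.} arXiv:2504.01471.

\bibitem{Gal} Gallavotti, G. (1969). \emph{Divergences and the approach to equilibrium in the Lorentz and the wind-tree models.} Phys. Rev., 185, 308--322.

\bibitem{HJ} Hauray, M., Jabin, P.-E. (2015). \emph{Particle approximation of Vlasov equations with singular forces: propagation of chaos.} Ann. Sci. \'Ec. Norm. Sup\'er., 48, 891--940.

\bibitem{HL1} He, Z., Lin, Z. (2026). \emph{The mean-field limit for the three-dimensional Coulomb system with independent initial data.} arXiv:2612.42283.

\bibitem{HL2} He, Z., Lin, Z. (2026). \emph{The Newtonian mean-field limit with independent initial data.} arXiv:2612.43694.

\bibitem{jabin} Jabin, P.-E. (2014). \emph{A review of the mean field limits for Vlasov equations.} Kinet. Relat. Models, 7, 661--711.

\bibitem{JW} Jabin, P.-E., Wang, Z. (2016). \emph{Mean field limit and propagation of chaos for Vlasov systems with bounded forces.} J. Funct. Anal., 271, 3588--3627.

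\bibitem{LL} Landau, L. D., Lifshitz, E. M. (1976). \emph{Mechanics.} Third edition, Pergamon Press, \S14.

\bibitem{LaP} Last, G., Penrose, M. (2017). \emph{Lectures on the Poisson Process.} Cambridge University Press.

\bibitem{LP} Lazarovici, D., Pickl, P. (2017). \emph{A mean field limit for the Vlasov--Poisson system.} Arch. Ration. Mech. Anal., 225, 1201--1231.

\bibitem{Lew} Lewis, H. R. (1967). \emph{Classical and quantum systems with time-dependent harmonic-oscillator-type Hamiltonians.} Phys. Rev. Lett., 18, 510--512.

\bibitem{NN} Nam, P. T., Nguyen, T. T. (2026). \emph{Propagation of chaos with singular potentials: a weighted duality approach.} arXiv:2611.25687.

\bibitem{RU} Rubin, H., Ungar, P. (1957). \emph{Motion under a strong constraining force.} Comm. Pure Appl. Math., 10, 65--87.

\bibitem{Ser} Serfaty, S. (2020). \emph{Mean field limit for Coulomb-type flows}, with an appendix by M. Duerinckx and S. Serfaty. Duke Math. J., 169, 2887--2935.

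\bibitem{Sin} Sinai, Ya. G. (1978). \emph{Billiard trajectories in a polyhedral angle.} Russian Math. Surveys, 33(1), 219--220.

\bibitem{Tao} Tao, T. (2017). \emph{On the universality of potential well dynamics.} Dyn. Partial Differ. Equ., 14, 219--238.

\end{thebibliography}
\end{document}
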